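\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Sets of Dehn fillings which trivialize an element]
{The sets of Dehn fillings which trivialize an element of a knot group}
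\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a nontrivial knot in $S^3$. For an element $g$ of its group, let $\SS(g)$ be the set of slopes $r\in\Q$ such that $r$--Dehn filling trivializes $g$. We prove, for every $K$ and every $\R\subset\Q$, that $\R=\SS(g)$ for some $g$ if and only if the intersection of the normal closures of the slopes in $\R$ is not contained in the normal closure of any other slope in $\Q$. We deduce that every finite set occurs if and only if no nonzero power of the meridian becomes central after a nontrivial filling. This condition holds for all composite knots and for the figure-eight knot, but it fails for infinitely many hyperbolic knots with no finite or reducing surgery. We also describe the infinite sets $\SS(g)$.
\end{abstract}

\subjclass[2020]{Primary 57K10, 57M05}
\keywords{knot group, Dehn filling, slope element, Realization Property}

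\maketitle

\section{Introduction}

Let $K$ be a nontrivial knot in $S^3$ with exterior $E(K)$, group $G=\pi_1(E(K))$ and peripheral subgroup $P=\langle\mu,\lambda\rangle$. We use the same letter for a slope $r=m/n$ and for the slope element $\mu^m\lambda^n$, which is defined up to inversion. Its normal closure $\ncl{r}$ is the kernel of the epimorphism $p_r\colon G\to G_r=\pi_1(K(r))$ induced by $r$--Dehn filling. For $g\in G$ and $\R\subset\Q$ put
\[
\SS(g)=\{r\in\Q\mid g\in\ncl{r}\},\qquad N_\R=\bigcap_{r\in\R}\ncl{r}\quad (N_\emptyset=G).
\]
We say that $g$ \emph{realizes} $\R$ if $\SS(g)=\R$. For instance, Property P \cite{KM} says that $\mu$ realizes the empty set.

Ito, Motegi and Teragaito \cite[Theorem~1.4]{IMT1} proved that $N_\R\neq\{1\}$ for every finite set $\R$, provided $pq\notin\R$ when $K$ is the torus knot $T_{p,q}$. Thus $\SS(g)$ can be made to \emph{contain} $\R$ with $g\ne1$. They then asked when it can be made \emph{equal} to $\R$. Following \cite{IMT4}, we say that $K$ has the \emph{Realization Property} if every finite subset of $\Q$ is realized. The strongest earlier results we know are the following.
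\begin{itemize}
\item If $K$ is hyperbolic, $\R$ is finite, and $\Q-\R$ contains no Seifert surgery slope and at most one reducing surgery slope, then an element of $[G,G]$ realizes $\R$ \cite{IMT2}.
\item If $K$ is hyperbolic and has no finite or reducing surgery, then every subgroup $H$ contains an element $g$ with $\SS(g)=\bigcap_{h\in H}\SS(h)$ \cite{IMT5}.
\item If $K$ is not a torus knot and $\R$ is finite, then some element of $N_\R$ remains nontrivial in any finitely many prescribed non-Seifert fillings outside $\R$ \cite{IMT4}.
\item The set $\SS(g)$ is finite for all $g\neq1$ if and only if $K$ is not a torus, cable or composite knot \cite{IMT3}; see \cite{IchMT} for hyperbolic knots.
\end{itemize}
Realization for non-hyperbolic knots is posed as a problem in \cite{IMT4}. Our main result gives a criterion with no hypothesis on $K$ or on $\R$.

\begin{theorem}\label{thm:main}
Let $K$ be a nontrivial knot and $\R$ any subset of $\Q$. Then $\R$ is realized by an element of $G$ if and only if
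\[
N_\R\not\subset\ncl{s}\quad\text{for every } s\in\Q-\R .
\]
It is realized by an element of $[G,G]$ if and only if $N_\R\cap[G,G]\not\subset\ncl{s}$ for every $s\in\Q-\R$.
\end{theorem}

Necessity is clear. The content of the theorem is that if each slope outside $\R$ can be avoided separately, then a single element avoids them all. The next definition singles out the slopes which cannot always be avoided.

\begin{definition}[\textbf{central surgery slope}]
A slope $s\in\Q$ is a \emph{central surgery slope} if $p_s(\mu)^k$ lies in the center of $G_s$ for some $k\neq0$.
\end{definition}

Finite surgery slopes are central. In general, $s$ is central exactly when $K(s)$ is Seifert fibered and the dual knot has finite order in the base orbifold group; see Lemma~\ref{lem:base}.

\begin{theorem}\label{thm:finite}
Let $K$ be a nontrivial knot.
\begin{itemize}
\item[(i)] If $\R$ is finite, then the conditions in Theorem~\ref{thm:main} hold for every $s\notin\R$ which is not a central surgery slope. In particular, every finite set containing all central surgery slopes is realized by an element of $[G,G]$.
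\item[(ii)] $K$ has the Realization Property if and only if it has no central surgery slope.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:examples}
Knots without Seifert surgeries, composite knots and the figure-eight knot have the Realization Property.
\end{corollary}

Finite surgeries were already known to obstruct the Realization Property \cite{IMT1,IMT2}. One might hope that for hyperbolic knots they are the only obstruction. This is false.

\begin{theorem}\label{thm:counter}
There are infinitely many hyperbolic knots which have no finite surgery and no reducing surgery, but for which some set of two slopes is not realized.
\end{theorem}

We turn to infinite sets. In this paper a cable knot has a nontrivial companion. Put $f=pq$ if $K$ is a $(p,q)$--torus knot or a $(p,q)$--cable knot, and $f=\infty$ if $K$ is composite. Writing $\Delta$ for the distance between slopes, we call
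\[
L_d=\{s\in\Q\mid\Delta(s,f)=d\}\qquad(d\ge0)
\]
a \emph{line}. For these knots, a set is \emph{admissible} if it is the union of a finite set and $\bigcup_{d\in D}L_d$, where $D$ is a finite, possibly empty, set of positive integers closed under taking divisors. For all other knots, admissible means finite.

\begin{theorem}\label{thm:infinite}
Let $K$ be a nontrivial knot.
\begin{itemize}
\item[(i)] For every $g\neq1$, the set $\SS(g)$ is admissible.
\item[(ii)] If $\R$ is admissible, then the conditions in Theorem~\ref{thm:main} hold for every $s\notin\R$ which is not a Seifert surgery slope.
\item[(iii)] If $K$ is composite or has no Seifert surgery, then the sets $\SS(g)$ with $g\ne1$ are exactly the admissible sets.
\end{itemize}
\end{theorem}

\begin{remark}
The remaining inclusions $N_\R\subset\ncl{s}$ concern Seifert surgery slopes $s$ only. Proposition~\ref{prop:separation} decides many of them numerically, but we do not have a numerical test for all of them; see Question~\ref{q}.
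\end{remark}

\section{Dehn filling quotients of a knot group}\label{sec:prelim}

We write $G'=[G,G]$, $[x,y]=xyx^{-1}y^{-1}$, and $\ab\colon G\to\Z$ for the abelianization. An element $g$ \emph{survives} $s$ if $p_s(g)\neq1$. For $Y\subset G$ put $\SS(Y)=\bigcap_{g\in Y}\SS(g)$. The group $p_s(P)$ is generated by the class $c_s$ of the dual knot. This class normally generates $G_s$, and $p_s(r)=c_s^{\pm\Delta(r,s)}$. Note also that
\begin{equation}\label{eq:comm}
\ncl{r}=\langle r\rangle\,[G,\ncl{r}],\qquad\text{and so}\qquad G'\cap\ncl{r}=[G,\ncl{r}]\quad\text{if } r\neq0 .
\end{equation}

We use geometrization and basic facts on $3$--manifold groups freely \cite{AFW}, together with the following.
\begin{itemize}
\item[(F1)] If $G_s$ is infinite, then $p_s(\mu)$ has infinite order \cite[Lemmas~2.1 and 2.2]{IMT1}. Hence so does $c_s$, and $P\cap\ncl{s}=\langle s\rangle$.
\item[(F2)] $G_s$ is torsion-free unless $s$ is a finite or reducing surgery slope, and $K$ has only finitely many reducing surgery slopes \cite{GL}. An infinite $G_s$ has no nontrivial finite normal subgroup. Moreover $K(s)\neq S^2\times S^1$ \cite{Ga}.
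\item[(F3)] A hyperbolic knot has at most two finite surgery slopes in $\Q$, unless it is the $(-2,3,7)$--pretzel knot or its mirror image. That knot has three, one of them with group $\Z_{19}$ \cite{NZ}. A satellite knot with a finite surgery slope is a cable of a torus knot \cite{BZ}, and has finitely many such slopes, all in $L_1$ \cite{BH}. The finite surgery slopes of a torus knot lie in $L_1\cup\dots\cup L_5$ \cite{Mos}.
\item[(F4)] A group is not the union of two proper subgroups, nor of finitely many cosets of subgroups of infinite index \cite{Ne}.
\item[(F5)] Say that a group has \emph{property} (C) if each of its nontrivial normal subgroups has trivial centralizer. An acylindrically hyperbolic group without nontrivial finite normal subgroups has property (C) \cite{Os}. This applies to nontrivial free products other than $\Z_2*\Z_2$, to the groups of closed hyperbolic $2$--orbifolds, and to the groups of compact orientable irreducible $3$--manifolds with empty or toral boundary which are neither Seifert fibered nor Sol manifolds \cite{MO}.
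\item[(F6)] No nontrivial abelian normal subgroup of $G$ is contained in $G'$. For non-torus knots this follows from (F5). For torus knots it holds because $G'$ is free of rank at least two.
\end{itemize}

Let $X$ be the piece of the torus decomposition of $E(K)$ which contains $\partial E(K)$, and put $A=\pi_1(X)$. The other boundary tori of $X$ have groups $T_1,\dots,T_k$ $(k\geq0)$, and bound nontrivial knot exteriors with groups $B_1,\dots,B_k$. Thus $G$ is obtained from $A$ by amalgamating each $B_i$ along $T_i$. We call such a group a \emph{star} with \emph{center} $A$ and \emph{leaves} $B_i$. Every element of a star has a \emph{reduced form}
\[
a_0b_1a_1\cdots b_ma_m,\qquad a_j\in A,\quad b_j\in B_{i_j}-T_{i_j},\quad a_j\notin T_{i_j}\text{ if }i_j=i_{j+1},
\]
and a reduced form with $m\ge1$ represents an element outside $A$ \cite{Se}.

The piece $X$ is hyperbolic unless $K$ is a torus, cable or composite knot. In those cases it is Seifert fibered, with fiber slope $f$ on $\partial E(K)$ \cite{JS}. We then write $h$ for the fiber, which is central in $A$, and choose $t$ with $P=\langle h,t\rangle$. We take $t=\lambda$ if $K$ is composite and $t=\mu$ otherwise. If $K$ is a cable or composite knot, then the following hold; see \cite{Go}.
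\begin{itemize}
\item $A/\langle h\rangle$ is a free product of at least two cyclic groups, one of which is $\langle t\rangle$.
\item The curve $h$ is not a fiber of the outermost piece of any leaf.
\item If $s\in L_d$, where $d\ge2$, or $d=1$ and $K$ is composite, then each $T_i$ injects into $\pi_1(X(s))$. So $G_s$ is a star with center $\pi_1(X(s))$ and leaves $B_i$.
\end{itemize}

\section{Finite families of slopes and central surgeries}\label{sec:finite}

Suppose that $G_s$ is infinite. If $K(s)$ is Seifert fibered, let $Q_s$ be the base orbifold group of a Seifert fibration. Otherwise put $Q_s=G_s$. Let $d_s\le\infty$ be the order of $c_s$ in $Q_s$, with the convention that $\infty$ divides only $0$.

\begin{lemma}\label{lem:base}
Suppose that $G_s$ is infinite.
\begin{itemize}
\item[(i)] $Q_s$ is non-abelian. If $d_s\nmid n$, then $c_s^n$ centralizes no nontrivial normal subgroup of $Q_s$.
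\item[(ii)] $c_s^n$ is central in $G_s$ if and only if $d_s\mid n$. In particular, $s$ is a central surgery slope if and only if $d_s<\infty$, and in that case $K(s)$ is Seifert fibered.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $H_1(K(s))$ is cyclic, $G_s$ does not map onto $\Z_2*\Z_2$. By (F2) and (F5), $Q_s$ has property (C) unless $K(s)$ is a Sol manifold or has a Euclidean base orbifold. As $H_1(K(s))$ is cyclic, in the first case $K(s)$ is a torus bundle with Anosov monodromy and $Q_s=\Z^2\rtimes\Z$. In the second the base is $S^2(2,3,6)$ and $Q_s=\Z^2\rtimes\Z_6$. In both cases $c_s$ maps to a generator of the cyclic factor, because it normally generates. So if $d_s\nmid n$, then $c_s^n$ fixes no nonzero element of $\Z^2$. Since $\Z^2$ is its own centralizer, it meets every nontrivial normal subgroup nontrivially. This proves (i).

(ii) If $c_s^n$ is central, then $d_s\mid n$ by (i). Conversely, suppose that $d_s<\infty$. By (F1), $K(s)$ is Seifert fibered and $c_s^{d_s}$ is a nonzero power of the fiber. So $c_s$ centralizes the fiber subgroup. The centralizer of the fiber subgroup is normal and contains $c_s$, so it is all of $G_s$. Hence $c_s^{d_s}$ is central.
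\end{proof}

The proof of (i) below uses iterated commutators, as does the proof of \cite[Theorem~1.4]{IMT1}.

\begin{proposition}\label{prop:separation}
Let $\R$ be finite, let $s\in\Q-\R$, and suppose that $G_s$ is infinite. Put $\R_s=\{r\in\R\mid d_s\text{ divides }\Delta(r,s)\}$.
\begin{itemize}
\item[(i)] If $\R_s=\emptyset$, then $N_\R\cap G'\not\subset\ncl{s}$.
\item[(ii)] If $\R_s$ contains a nonzero slope, then $N_\R\cap G'\subset\ncl{s}$.
\item[(iii)] If $\R_s$ contains two slopes and $s\neq0$, then $N_\R\subset\ncl{s}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $\R=\{r_1,\dots,r_n\}$, and put $U_0=G'$ and $U_j=[U_{j-1},\ncl{r_j}]$. Then $U_n\subset N_\R\cap G'$. By Lemma~\ref{lem:base}(i) and induction, each $U_j$ has nontrivial image in $Q_s$.

(ii) If $r\in\R_s$, then $p_s(r)$ is central, so $[G,\ncl{r}]\subset\ncl{s}$. Now apply \eqref{eq:comm}.

(iii) Let $r_1,r_2\in\R_s$ be distinct and let $g\in N_\R$. By \eqref{eq:comm} there are integers $n_i$ with $g\equiv r_i^{n_i}$ modulo $[G,\ncl{r_i}]$. Both $p_s$ and $\ab$ kill these two subgroups, so both kill $r_1^{n_1}r_2^{-n_2}$. By (F1) this element lies in $\langle s\rangle\cap\langle\lambda\rangle=\{1\}$. Hence $n_1=n_2=0$, and $p_s(g)=1$.
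\end{proof}

\begin{lemma}\label{lem:zero}
If $0$ is a central surgery slope, then $K$ is a torus knot.
\end{lemma}

\begin{proof}
Suppose that $\mu^n$ is central in $G_0$, where $n\neq0$, and let $F$ be the kernel of $G_0\to\Z$. Then $F\times\langle\mu^n\rangle$ has finite index in $G_0$, so $F$ is finitely generated. By Stallings' fibration theorem and \cite{Ga}, $K$ is fibered. The group $F$ is the fundamental group of the capped-off fiber, based on the dual knot, and $\mu$ acts on it by the monodromy. The $n$--th power of this action is trivial. By the Dehn--Nielsen--Baer theorem, the monodromy has finite order in the mapping class group of the once-punctured fiber. So $E(K)$ is Seifert fibered.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If $K$ has a central surgery slope, then some set of at most two slopes is not realized. If moreover $K$ has no finite surgery, this set consists of two slopes.
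\end{proposition}

\begin{proof}
If $s$ is a finite surgery slope, choose $r\in\Q$ with $\Delta(r,s)=|G_s|$. Then $\ncl{r}\subset\ncl{s}$, so $\{r\}$ is not realized; compare \cite[Proposition~6.1]{IMT1}. If $K$ has no finite surgery, then it is not a torus knot, and its central surgery slope $s$ is nonzero by Lemma~\ref{lem:zero}. Choose distinct $r_1,r_2\in\Q$ with $\Delta(r_i,s)=d_s$. By Proposition~\ref{prop:separation}(iii), $\{r_1,r_2\}$ is not realized.
\end{proof}

\begin{example}\label{ex:noncentral}
(1) A composite knot has no central surgery slope. Indeed, every $G_s$ contains the group $B_1$ of a prime summand, and no nonzero power of the meridian is central in $B_1$.

(2) The figure-eight knot has no central surgery slope. Its Seifert surgery slopes are $\pm1,\pm2,\pm3$, and their base orbifold groups are hyperbolic triangle groups \cite{Th}. If one of them were central, $G$ would have an irreducible representation into $\PSL_2(\mathbb R)$ with $\mu$ elliptic. Lift it to $\SL_2(\mathbb R)$, and let $u,v$ be the images of the two standard conjugate meridian generators. Put $x=\tr u$ and $y=\tr(uv^{-1})$. Irreducible characters of $G$ satisfy $y^2=(x^2-1)(y-1)$ \cite{Ri}. Since $u$ and $v$ are rotations through the same angle about distinct points, $y>2$. Hence $x^2=1+y^2/(y-1)>5$, which contradicts $|x|<2$.
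\end{example}

\section{Infinite families of slopes and their intersection}\label{sec:infinite}

Call a sequence of distinct slopes $s_n$ \emph{divergent} if $X$ is hyperbolic, or if $X$ is Seifert fibered and $\Delta(s_n,f)\to\infty$. There is a representation $\rho\colon A\to\PSL_2(\C)$ with the following properties.
\begin{itemize}
\item The kernel of $\rho$ is trivial if $X$ is hyperbolic, and is $\langle h\rangle$ otherwise.
\item The groups $P,T_1,\dots,T_k$ have nontrivial parabolic images. They are the full stabilizers in $A$ of their fixed points $\xi,\xi_1,\dots,\xi_k\in\C P^1$, and these points lie in distinct orbits.
\item If $(s_n)$ is divergent, then for large $n$ each $T_i$ injects into $A_n=\pi_1(X(s_n))$, and there are representations $\rho_n$ of $A_n$ which, as representations of $A$, converge to $\rho$. Furthermore, there are homomorphisms $\ell_n\colon P\to\C$ with
\begin{equation}\label{eq:length}
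\tr^2\rho_n(x)=4\cosh^2(\ell_n(x)/2),\qquad \ell_n(x)\to0\quad(x\in P),\qquad \ell_n(s_n)=\pm2\pi i .
\end{equation}
\end{itemize}
If $X$ is hyperbolic, $\rho$ is its holonomy and the last item is the hyperbolic Dehn surgery theorem \cite{Th}. If $X$ is Seifert fibered, realize its base orbifold as the double of a hyperbolic polygon with an ideal vertex for each boundary torus, and let $\rho$ be the holonomy. To obtain $\rho_n$, move the vertex corresponding to $P$ into the hyperbolic plane so that its angle becomes $\pi/\Delta(s_n,f)$.

The next lemma is a relative of Baumslag's big powers lemma \cite{Ba}.

\begin{lemma}\label{lem:powers}
Let $P^+$ be an abelian group containing $P$, and put $G^+=G*_PP^+$. Let $\varphi_n$ be a sequence of homomorphisms of one of the following two kinds:
\begin{itemize}
\item[(a)] retractions $G^+\to G$, in which case we put $A_n=A$ and $\rho_n=\rho$;
\item[(b)] homomorphisms $G^+\to G_{s_n}$ extending $p_{s_n}$, where $(s_n)$ is divergent.
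\end{itemize}
Assume that $\varphi_n(P^+)=\varphi_n(P)$, and that $\rho_n\varphi_n(u)$ leaves every compact subset of $\PSL_2(\C)$ for each $u\in P^+-P$. Then every $g\in G^+-P^+$ satisfies $\varphi_n(g)\notin\varphi_n(P)$ for all large $n$.
\end{lemma}

\begin{proof}
Put $A^+=A*_PP^+$.

\begin{claim}\label{claim:center}
Let $a\in A^+$. If $a\notin P^+$, then $\varphi_n(a)\notin\varphi_n(P)$ for large $n$. If $a\notin T_i$, then $\varphi_n(a)\notin\varphi_n(T_i)$ for large $n$.
\end{claim}

\begin{proof}
Let $T$ be $P$ or $T_i$ accordingly, let $\eta$ be its fixed point, and choose $\tau\in T$ with $\rho(\tau)\ne1$. Suppose that $\varphi_n(a)\in\varphi_n(T)$ along a subsequence. Then $\rho_n\varphi_n(a)$ commutes with $\rho_n(\tau)$. Their lifts to $\SL_2(\C)$ commute too, because $\tr\rho_n(\tau)\neq0$ for large $n$. Write
\[
a=a_0u_1a_1\cdots u_ma_m,\qquad u_j\in P^+-P,\quad a_j\in A,\quad a_1,\dots,a_{m-1}\notin P .
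\]
If $T=P$, we may multiply $a$ on the left by an element of $P^+$ so that $a_0\notin P$. In either case, then, $\rho(a_0)\xi\neq\eta$.

If $m=0$, then $\rho(a)$ commutes with $\rho(\tau)$ and so fixes $\eta$. Thus $a\in T$, a contradiction.

Let $m\ge1$. Lift $\rho_n\varphi_n(u_j)$ to $\SL_2(\C)$ and divide the lift by its norm. Along a subsequence, these matrices converge to a nonzero singular matrix $E_j$. It commutes with a parabolic matrix fixing $\xi$, so both its kernel and its image are the line $\xi\subset\C^2$. Suitable multiples of the lifts of $\rho_n\varphi_n(a)$ therefore converge to
\[
E=\rho(a_0)E_1\rho(a_1)\cdots E_m\rho(a_m).
\]
Since $\rho(a_j)\xi\neq\xi$ for $0<j<m$, the matrix $E$ has rank one, with image $\rho(a_0)\xi$. But $E$ commutes with $\rho(\tau)$, so its image is $\eta$. This is a contradiction.
\end{proof}

The group $G^+$ is a star with center $A^+$ and leaves $B_i$. For large $n$, the target of $\varphi_n$ is a star with center $A_n$ and the same leaves. If $g\in A^+$, the lemma is part of Claim~\ref{claim:center}. Otherwise the claim shows that a reduced form of $g$ stays reduced for large $n$, so that $\varphi_n(g)\notin A_n$.
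\end{proof}

When $X$ is Seifert fibered and $d\geq1$, let $M_d$ be the normal closure in $G$ of $\{[t^d,a]\mid a\in A\}$. The slopes in $L_d$ have the form $t^dh^n$. Hence $M_d\subset G'\cap\ncl{s}$ for all $s\in L_d$. Also $M_d\subset M_e$ whenever $e\mid d$. If $K$ is a torus knot, then $s\in L_d$ is central modulo $M_d$, so \eqref{eq:comm} gives
\begin{equation}\label{eq:torus}
G'\cap\ncl{s}=M_d\qquad(K\text{ a torus knot},\ s\in L_d-\{0\}).
\end{equation}

For hyperbolic $X$, part (i) of the next proposition is the finiteness theorem of \cite{IMT3}.

\begin{proposition}\label{prop:lines}
\begin{itemize}
\item[(i)] If $(s_n)$ is divergent and $g\neq1$, then $g$ survives $s_n$ for all large $n$.
\item[(ii)] If $X$ is Seifert fibered, $d\ge1$ and $g\notin M_d$, then $\SS(g)\cap L_d$ is finite.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $g\notin P$, apply Lemma~\ref{lem:powers}(b) with $P^+=P$. For $g\in P$, use (F1) and (F3).

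(ii) We distinguish three cases.

\smallskip
\noindent\textbf{Case 1.} $K$ is a torus knot.

If $\SS(g)\cap L_d$ is infinite, then $\ab(g)$ is divisible by infinitely many integers, namely the numerators of these slopes. So $g\in G'$, and $g\in M_d$ by \eqref{eq:torus}.

\smallskip
\noindent\textbf{Case 2.} $K$ is composite, or $K$ is a cable knot and $d\geq2$.

Let $\bar A$ be the quotient of $A$ obtained by making $z=t^d$ central. For $s=zh^{-n}\in L_d$ we have $\pi_1(X(s))=\bar A/\langle zh^{-n}\rangle$, and $T_i$ injects into this group. As this holds for infinitely many $n$, the subgroup $T_i^+=T_i\langle z\rangle$ of $\bar A$ is $T_i\times\Z$. For every $s\in L_d$, it is the full preimage of $T_i\subset\pi_1(X(s))$.

The group $G/M_d$ is a star with center $\bar A$ and leaves $B_i$. We may equally view it as a star with center $\bar A$ and leaves $B_i^+=B_i*_{T_i}T_i^+$, amalgamated along $T_i^+$. On $B_i^+$, the map $p_s$ is the retraction onto $B_i$ which sends $z$ to $h^n$. The holonomy of the outermost piece of $B_i$ sends $h$ to a nontrivial parabolic element, since $h$ is not a fiber of that piece. So Lemma~\ref{lem:powers}(a) applies to the knot with group $B_i$. It shows that each element of $B_i^+-T_i^+$ is sent outside $T_i$ for large $|n|$.

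Consequently, if the image of $g$ lies outside $\bar A$, its reduced form stays reduced in $G_s$ for large $|n|$. If the image is a nontrivial element of $\bar A$, it lies in $\langle zh^{-n}\rangle$ for at most one $n$.

\smallskip
\noindent\textbf{Case 3.} $K$ is the $(p,q)$--cable of $J$, with winding number $q\ge2$, and $d=1$.

Let $B$ be the group of $J$ and $T=\langle\mu_J,\lambda_J\rangle$. Making $t=\mu$ central abelianizes $A$, so
\[
G/M_1=B*_TT^+,\qquad T^+=H_1(X)=\langle\mu,\lambda_J\rangle\cong\Z^2,
\]
where $\mu_J=\mu^q$, $\lambda=\lambda_J^q$ and $h=\mu_J^p\lambda_J^q$. For $s=\mu h^n\in L_1$ we get
\begin{equation}\label{eq:cable}
G_s=\pi_1(J(s')),\qquad s'=\mu_Jh^{nq},\qquad p_s(\mu)=p_s(h)^{-n}.
\end{equation}
Since $h$ is not a fiber of the outermost piece of $E(J)$, the slopes $s'$ diverge for $J$ as $|n|\to\infty$.

By \eqref{eq:length}, applied to $J$, every limit point of $n\ell_n(h)$ is $\pm2\pi i/q$. An element $u\in T^+-T$ has the form $\mu^jx$ with $0<j<q$ and $x\in T$. So $\tr^2\rho_np_s(u)\to4\cos^2(\pi j/q)\neq4$. A limit point of $\rho_np_s(u)$ in $\PSL_2(\C)$ would commute with a parabolic element, and so would have squared trace $4$. Hence there is no such limit point, and Lemma~\ref{lem:powers}(b) applies to $J$. It shows that each element of $G/M_1$ outside $T^+$ survives $s$ for large $|n|$. For $1\neq g\in T^+$, apply (i) to $J$ and the nontrivial element $g^q\in T$.
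\end{proof}

\begin{corollary}\label{cor:noether}
\begin{itemize}
\item[(i)] If $Y\subset G$ contains a nontrivial element, then $\SS(Y)$ is admissible. If $X$ is Seifert fibered and $d\ge1$, then $\SS(Y)\cap L_d$ is infinite if and only if $Y\subset M_d$.
\item[(ii)] Every $Y\subset G$ has a finite subset $Y_0$ with $\SS(Y_0)=\SS(Y)$.
\item[(iii)] If $K$ is a cable or composite knot, then $G/M_1$ is torsion-free, and $\SS(g)$ is finite for every $g\notin M_1$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $1\neq g\in Y$. By Proposition~\ref{prop:lines}(i), $\SS(g)$ is finite if $X$ is hyperbolic, and meets finitely many lines otherwise. For each of these lines $L_d$ with $d\geq1$, either $Y\subset M_d$ and $L_d\subset\SS(Y)$, or some element of $Y$ survives all but finitely many slopes in $L_d$. This gives (i), since $M_d\subset M_e$ for $e\mid d$. It also gives a finite $Y_0\subset Y$ with $\SS(Y_0)-\SS(Y)$ finite. Adding one element for each remaining slope proves (ii).

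The second assertion of (iii) follows from (i). For the first, suppose that $g^n\in M_1$ with $n\neq0$. By (F2) and (F3), $\SS(g)$ contains all but finitely many slopes in $L_1$. So $g\in M_1$.
\end{proof}

We close this section with some observations on trees. Let $K$ be a cable or composite knot, and put $B=B_1$ and $T=T_1$. Let $\Gamma$ be one of the groups $G$, $G/M_d$ $(d\ge1)$, or $G_s$ with $\Delta(s,f)\geq2$. Then $\Gamma=C*_TB$, where $C$ is generated by the images of $A$ and of the other leaves, and $t\in C-T$. In particular $B\cap tBt^{-1}\subset T$.

Choose $\beta\in B$ in the group of the outermost piece of $B$, with loxodromic holonomy. No nonzero power of $\beta$ is conjugate in $B$ into $T$. Let $v$ be the vertex of the Bass--Serre tree of $\Gamma$ with stabilizer $B$. Then every nonzero power of $\beta$ fixes only $v$. If $wv\neq v$, then $w\beta w^{-1}$ and $\beta^{-1}$ have distinct unique fixed points. Therefore \cite{Se}:
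\begin{equation}\label{eq:tree}
\text{if $wv\neq v$, then $[w,\beta]$ is hyperbolic, and its axis contains $v$.}
\end{equation}

\begin{lemma}\label{lem:abelian}
Let $K$ be a cable or composite knot, and $U\subset G'$ a normal subgroup of $G$. If $[U,U]\subset M_d$, then $U\subset M_d$.
\end{lemma}

\begin{proof}
Let $\bar U$ be the image of $U$ in $G/M_d$, which is abelian. Suppose that $w\in\bar U$ moves $v$. Then $y=[w,\beta]$ and $\beta y\beta^{-1}$ are commuting hyperbolic elements of $\bar U$, so $\beta$ preserves the axis of $y$. As $\beta$ fixes $v$, its square fixes this axis pointwise, a contradiction.

Thus $\bar U$ is an abelian normal subgroup of the knot group $B$. The winding number is nonzero, so $H_1(B)\to H_1(G/M_d)=\Z$ is injective. Hence $\bar U\subset[B,B]$, and $\bar U$ is trivial by (F6).
\end{proof}

\section{Elements with prescribed trivializing slopes}\label{sec:main}

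Products $gy^n$ are also used in the Shrinking Lemma of \cite{IMT2}, where they are controlled by hyperbolic geometry and stable commutator length. Here we control them by the observation that $\SS(gy^n)\subset\SS([g,y])$ for all $n$.

\begin{lemma}\label{lem:shrink}
Let $H$ and $M$ be normal subgroups of $G$ such that $G/M$ is torsion-free and $[H,H]\not\subset M$. Let $I\subset\Q-\SS(H)$ contain only finitely many finite surgery slopes, and suppose that $\SS(g)\cap I$ is finite for every $g\in H-M$. If $x\in G$ survives the finite surgery slopes in $I$, then some element of $xH$ survives every slope in $I$.
\end{lemma}

\begin{proof}
Put $Z=\{g\in G\mid[g,H]\subset M\}$. If $Z\cap H$ had finite index in $H$, then the image of $H$ in $G/M$ would have finite commutator subgroup, by Schur's theorem. It would then be abelian, since $G/M$ is torsion-free. So this index is infinite. By (F2), $H\cap\ncl{s}$ also has infinite index in $H$ for each of the finitely many reducing surgery slopes $s\in I$.

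Call $g\in xH$ \emph{good} if $g\notin Z$ and $g$ survives all finite and reducing surgery slopes in $I$. Let $H_0$ be the finite index subgroup of $H$ killed by all the finite surgery slopes in $I$. By (F4), $xH_0$ contains a good element. If $g$ is good, then $[g,y]\in H-M$ for some $y\in H$. Since $\SS(g)\subset\SS([g,y])$, the set $\SS(g)\cap I$ is finite. Choose a good $g$ for which this set has the fewest elements.

Suppose that $s\in\SS(g)\cap I$. Then $G_s$ is torsion-free. By (F4), there is $y\in H$ with $y\notin\ncl{s}$ and $[g,y]\notin M$. The set $F=\SS([g,y])\cap I$ is finite, and it contains $\SS(gy^n)\cap I$ for every $n$. Take $n$ to be a large multiple of all the finite orders of the elements $p_r(y)$, $r\in F$. For $r\in F$, we then have $p_r(gy^n)=p_r(g)$ if $p_r(y)$ has finite order. If $p_r(y)$ has infinite order, as it does for $r=s$, then $p_r(gy^n)\neq1$. Hence
\[
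\SS(gy^n)\cap I\subset(\SS(g)\cap I)-\{s\}.
\]
Moreover $[gy^n,y]=[g,y]\notin M$, so $gy^n$ is good. This contradicts the choice of $g$.
\end{proof}

Next we deal with finite surgery slopes. These need separate care, since a group can be a union of finitely many proper subgroups of finite index. From now on $\R\subset\Q$ is arbitrary, $H=N_\R\cap G'$, and $N$ is either $N_\R$ or $H$.

\begin{lemma}\label{lem:finiteslopes}
There is $x\in N$ which survives every finite surgery slope outside $\SS(N)$, and which satisfies $\ab(x)\neq0$ if $N\neq H$.
\end{lemma}

\begin{proof}
We may assume that $N\neq\{1\}$ and that some finite surgery slope lies outside $\SS(N)$. The \emph{proportion} of a union of cosets of a finite index subgroup is computed in the corresponding finite quotient.

\smallskip
\noindent\textbf{Case 1.} $K$ is hyperbolic.

Two proper subgroups of finite index cover a proportion at most $3/4$ of $N$. By (F3), if there is a third subgroup $N\cap\ncl{s}$ to avoid, then one of the three has index $19$. So some $x\in N$ avoids them all. If $N\neq H$ and $\ab(x)=0$, multiply $x$ by an element of $N-H$ which lies in all of these subgroups.

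\smallskip
\noindent\textbf{Case 2.} $K$ is a torus knot $J=T_{a,b}$ with $a>b\geq2$, or a $(p,q)$--cable of $J$.

Up to mirror image, this is the only remaining case by (F3). If $K$ is a cable knot, then $\R$ is finite. Indeed, otherwise $N\subset M_1$ by Corollary~\ref{cor:noether}(iii), and all finite surgery slopes would lie in $\SS(N)$.

For a finite surgery slope $s$, the group $G_s$ is a central extension of a finite triangle group $\Lambda_d$ of type $(a,b,d)$. If $K=J$, then $d=d(s)=\Delta(s,ab)$. If $K$ is a cable knot and $s=\mu h^n$, then \eqref{eq:cable} gives
\begin{equation}\label{eq:d}
d=d(s)=|1+nq(p-abq)| .
\end{equation}
The epimorphism $\pi_d\colon G\to\Lambda_d$ depends only on $d$. For a cable knot this holds because $q=[T^+:T]$ is prime to $d$, so that $T\to\Z_d$ extends uniquely to $T^+$. The image $\pi_d(P)$ is the cyclic vertex group of order $d$. Moreover, $\pi_d(\lambda)=1$ only if $d\mid ab$. For $d\geq2$, the group $\Lambda_d$ has trivial center and $d\le5$. The possibilities are
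\[
\Lambda_2,\Lambda_3,\Lambda_4,\Lambda_5=S_3,A_4,S_4,A_5\ \text{ for }T_{3,2},\qquad \Lambda_2,\Lambda_3=D_{10},A_5\ \text{ for }T_{5,2},
\]
where $D_{10}$ is the dihedral group of order $10$. For other torus knots only $d=2$ can occur.

Put $U_d=[G,\ker\pi_d]$. By \eqref{eq:comm}, $G'\cap\ncl{r}\subset U_d$ for every slope $r\neq0$ with $\pi_d(r)=1$. If $s$ is a finite surgery slope with $d(s)=d$, then $\ker\pi_d$ is central in $G_s$, so $G'\cap\ncl{s}=U_d$. Call $d$ \emph{active} if it is of the form $d(s)$ and $H\not\subset U_d$. Since $U_1=G'$, an active $d$ is at least $2$.

\begin{claim}\label{claim:thin}
Suppose that $d$ is active and $\pi_d(H)=\{1\}$. Then one of the following holds.
\begin{itemize}
\item[($\alpha$)] $N=H$ and $d\mid ab$.
\item[($\beta$)] $K$ is a cable knot, $d=4$, exactly one slope has $d(s)=4$, and none has $d(s)=3$.
\end{itemize}
\end{claim}

\begin{proof}
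If $K$ is a cable knot and $d=4$, then \eqref{eq:d} shows that $q$ is $3$ or $5$, and ($\beta$) follows. In the other cases we first find $r\in\R$ with $\pi_d(r)=1$.

Suppose that $K=J$. Since $H\neq\{1\}$, the set $\R$ meets only finitely many lines, and it does not contain $f$, because $\ncl{f}=\langle h\rangle$ meets $G'$ trivially. Let $e$ be the least common multiple of the numbers $\Delta(r,f)$, $r\in\R$. Then $M_e\subset H$, so $\pi_d(\mu)^e$ is central in $\Lambda_d$, and $d\mid e$. As $d$ is a prime power, $d\mid\Delta(r,f)$ for some $r\in\R$. For this slope $\pi_d(r)=1$.

Suppose that $K$ is a cable knot and $d$ is prime. If $\pi_d(r)\neq1$ for all $r\in\R$, then each $\ncl{r}$ maps onto $\Lambda_d$. Taking iterated commutators over the finite set $\R$, we see that $\pi_d(H)$ contains a term of the lower central series of $\Lambda_d$. This is impossible, since $\Lambda_d$ is not nilpotent.

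So $\pi_d(r)=1$ for some $r\in\R$. If $r\neq0$, then $H\subset G'\cap\ncl{r}\subset U_d$, and $d$ is not active. Hence $r=0$, which gives ($\alpha$).
\end{proof}

Let $x_0\in N$ generate the cyclic group $N/H$, with $x_0=1$ if $N=H$. We look for $x$ in $x_0H$. If $s\notin\SS(N)$ is a finite surgery slope and $d(s)$ is not active, then $p_s(H)=\{1\}$, and every element of $x_0H$ survives $s$. For active $d$, let $\delta_d$ be the proportion of $x_0H$ killed by some slope with $d(s)=d$. For other $d$ put $\delta_d=0$. If $\pi_d(H)\neq\{1\}$, then $\delta_d\le1/|\pi_d(H)|$. If $\pi_d(H)=\{1\}$, then by Claim~\ref{claim:thin} the killed elements form at most one coset of $H\cap U_d$. Thus $\delta_d\leq1/2$ always.

It remains to show that the total proportion killed is less than $1$. This is clear unless $J$ is $T_{5,2}$ or $T_{3,2}$. For $T_{5,2}$, Claim~\ref{claim:thin} gives $\delta_3\le1/60$, which suffices. For $T_{3,2}$ it gives $\delta_5\leq1/60$, and we argue as follows.
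\begin{itemize}
\item Suppose that $2$ is active. The group $(G'\cap\ker\pi_2)/U_2$ is a quotient of $H_2(S_3)=0$, so $\pi_2(H)\neq\{1\}$. If $d=4$ also occurs, then $\ker\pi_4\subset\ker\pi_2$. So $d=2$ and $d=4$ together kill a proportion at most $1/3$. The total is at most $1/3+1/2+1/60<1$.
\item Suppose that $2$ is not active. By Claim~\ref{claim:thin}, either $\delta_4\leq1/4$ or $\delta_3=0$. The total is at most $1/4+1/2+1/60<1$.
\end{itemize}
This completes the proof of Lemma~\ref{lem:finiteslopes}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g\in N$ realizes $\R$, then $\R\subset\SS(N)\subset\SS(g)=\R$. This is the necessity of both conditions. For sufficiency, it is enough to find $g\in N$ with $\SS(g)=\SS(N)$. We may assume that $N\neq\{1\}$. Let $x$ be given by Lemma~\ref{lem:finiteslopes}.

\smallskip
\noindent\textbf{Case 1.} $N\neq H$.

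Here we use the homology class to cut down the set of relevant slopes, as is done in \cite{IMT5}. Suppose that $s\notin\SS(N)$ and $p_s(H)=\{1\}$. Then every element of $xH$ survives $s$. If $G_s$ is finite, this holds by the choice of $x$. If $G_s$ is infinite, then $p_s(N)$ is an infinite quotient of $N/H\cong\Z$ by (F2), and $x\notin H$. In particular, we are done if $H=\{1\}$.

Otherwise $H$ is non-abelian by (F6). An element of $xH$ can only be killed by a slope whose numerator divides $\ab(x)\neq0$. Let $I$ be the set of such slopes outside $\SS(H)$. If $X$ is Seifert fibered, $I$ meets each line in a finite set. So in all cases $\SS(g)\cap I$ is finite for $g\neq1$ by Corollary~\ref{cor:noether}(i), and $I$ contains finitely many finite surgery slopes by (F3). Lemma~\ref{lem:shrink} with $M=\{1\}$ gives the required element.

\smallskip
\noindent\textbf{Case 2.} $N=H$, and $N\not\subset M_1$ if $K$ is a cable or composite knot.

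We apply Lemma~\ref{lem:shrink} with the following choices. Its hypotheses hold by (F3), (F6), Corollary~\ref{cor:noether} and Lemma~\ref{lem:abelian}.
\begin{itemize}
\item If $X$ is hyperbolic, take $M=\{1\}$ and $I=\Q-\SS(N)$.
\item If $K$ is a cable or composite knot, take $M=M_1$ and $I=\Q-\SS(N)$.
\item If $K$ is a torus knot, take $M=\{1\}$. Choose one nonzero slope from each line, add the slope $0$, and let $I$ consist of those among them which lie outside $\SS(N)$. By \eqref{eq:torus}, an element of $N$ which survives every slope in $I$ survives every slope outside $\SS(N)$.
\end{itemize}

\smallskip
\noindent\textbf{Case 3.} $K$ is a cable or composite knot and $N\subset M_1$.

Now $L_1\subset\SS(N)$, so no finite surgery slope lies outside $\SS(N)$. By (F6), $[N,N]\neq\{1\}$. By Corollary~\ref{cor:noether}(i) and Lemma~\ref{lem:abelian}, the set
\[
F=\bigl(\SS([N,N])\cup L_0\bigr)-\SS(N)
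\]
is finite. By (F2) and (F4), we may choose $x\in N$ anew so that it survives every slope in $F$. Put $\Sigma=\Q-(\SS(N)\cup F)$. Each $s\in\Sigma$ has $\Delta(s,f)\geq2$, so $G$ acts on the Bass--Serre tree of $G_s$ described before Lemma~\ref{lem:abelian}.

By Corollary~\ref{cor:noether}(ii), there are finitely many pairs $y_j,y_j'\in N$ such that for each $s\in\Sigma$ some $[y_j,y_j']$ survives $s$. Let $W\subset N$ consist of the $y_j$, the $y_j'$, and their conjugates $t^{-1}y_jt$ and $t^{-1}y_j't$. Since $B\cap tBt^{-1}$ lies in the abelian group $T$, for each $s\in\Sigma$ some element of $W$ moves the vertex $v$ in the tree of $G_s$.

For $w\in G$, let $|w|$ be twice the least number of factors needed to write $w$ as a product of elements of $C\cup B$, where $G=C*_TB$. Then $w^{\pm1}$ moves $v$ a distance at most $|w|$ in every one of these trees. Let $w,w'\in N$ and $n>|w|$. We claim that in each tree $w[w',\beta]^n\in N$ moves $v$ whenever $w$ or $w'$ does. If $w'$ moves $v$, then $[w',\beta]^n$ moves it a distance at least $n$ by \eqref{eq:tree}, and $w$ cannot move it back. If $w'$ fixes $v$, then so does $[w',\beta]$, and the claim is clear.

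Applying this repeatedly to the elements of $W$, we obtain one element $w\in N$ which moves $v$ for all $s\in\Sigma$. By \eqref{eq:tree}, $y=[w,\beta]\in N$ is hyperbolic for all $s\in\Sigma$. So for $n>|x|$, the element $g=xy^n$ moves $v$, and hence survives $s$, for all $s\in\Sigma$. If $n$ is also a large multiple of all the finite orders of the $p_s(y)$, $s\in F$, then $g$ survives every slope in $F$ as well. Thus $\SS(g)=\SS(N)$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:finite} and Corollary~\ref{cor:examples}]
If $s$ is not a central surgery slope, then $G_s$ is infinite and $d_s=\infty$ by Lemma~\ref{lem:base}. So (i) follows from Proposition~\ref{prop:separation}(i) and Theorem~\ref{thm:main}. Part (ii) follows from (i) and Proposition~\ref{prop:obstruction}. For the corollary, use Lemma~\ref{lem:base}(ii) and Example~\ref{ex:noncentral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
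Part (i) is contained in Corollary~\ref{cor:noether}.

(ii) By Theorem~\ref{thm:finite}(i), we may assume that $\R=F\cup\bigcup_{d\in D}L_d$ with $F$ finite and $D\neq\emptyset$. Let $s\notin\R$ be a slope with $K(s)$ not Seifert fibered, and put $e=\Delta(s,f)$. Then $e\neq1$, and $e$ divides no $d\in D$. We show that $G_s$ has property (C) and that $p_s(M_d)\neq\{1\}$ for $d\in D$.

If $e=0$, then $G_s$ is a nontrivial free product, and an exceptional fiber $a\in A$ generates a nontrivial finite cyclic factor \cite{Mos,Go}. The centralizer of $p_s(a)$ is finite, while $p_s(t)$ has infinite order by (F1). So $[t^d,a]$ survives $s$.

If $e\geq2$, then $K$ is not a torus knot, since $K(s)$ is not Seifert fibered. So $G_s$ contains $\pi_1(X(s))$ and the knot group $B_1$. In particular $K(s)$ is not a Sol manifold. The group $\pi_1(X(s))/\langle h\rangle$ is a nontrivial free product in which $t^d\neq1$, so $t^d$ is not central in it. Again $p_s(M_d)\neq\{1\}$.

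In both cases (F5) gives property (C). By (F1), $p_s(\ncl{r})\neq\{1\}$ for $r\in F$. An iterated commutator of all the subgroups $M_d$ $(d\in D)$ and $\ncl{r}$ $(r\in F)$ therefore has nontrivial image in $G_s$. It lies in $N_\R\cap G'$.

(iii) If $K$ has no Seifert surgery, this follows from (i), (ii) and Theorem~\ref{thm:main}. Let $K$ be composite. Finite sets are realized by Corollary~\ref{cor:examples}, and infinite admissible sets contain $L_1=\Z$. For $s\notin\Z$, the manifold $X(s)$ has a unique Seifert fibration, and its fiber is not a fiber of any adjacent piece. So $K(s)$ is not Seifert fibered, and (ii) applies.
\end{proof}

\section{Hyperbolic knots with central surgeries}

Let $C_0\cup C_1\cup C_2\cup C_3$ be the hyperbolic chain link, with components in cyclic order, whose exterior is called $M_4$ in \cite{MPR,Ma}. Fill $C_i$ along the slope $m_i/n_i$ for $i=1,2,3$, and call the result $W$. We use the following facts from the computer-assisted classification in \cite{MPR}; see also \cite{Ma} and \cite[Section~3.2]{ALR}. The only non-hyperbolic fillings of the link exterior along $C_0$ alone have slopes $\infty,0,1,2$. The corresponding fillings of $W$ are
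\begin{align*}
W(1)&=\bigl(S^2,(m_1-2n_1,n_1),(m_2-n_2,m_2),(m_3-2n_3,n_3)\bigr),\\
W(\infty)&=\bigl(S^2,(m_1,n_1),(n_2,-m_2),(m_3,n_3)\bigr),\\
W(0)&=D^2(n_1,n_3)\cup D^2(2,m_2-2n_2),\\
W(2)&=D^2(m_1-n_1,m_3-n_3)\cup D^2(2,m_2).
\end{align*}
The first two lines give Seifert invariants. In the last two, $D^2(k,l)$ denotes a Seifert fiber space over the disk with exceptional fibers of indices $|k|$ and $|l|$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n_1$ be large, let $n_3$ be large and odd, and put $m_1=2n_1+1$ and $m_3=2$. Write $u=m_2-n_2$ and $w=2-2n_3$. Since $m_1-2n_1=1$, the manifold $W(1)$ has at most two exceptional fibers. It is $S^3$ provided that
\[
m_2w+u(n_1w+n_3)=1,
\]
because the absolute value of the left side is the order of its first homology. As $\gcd(w,n_3)=1$, this equation has solutions $(m_2,u)$ with $|u|\to\infty$. Along them $m_2/u$ tends to $-n_1-n_3/w$, which is not an integer. Hence $|m_2|$, $|n_2|$ and $|m_2-2n_2|$ all tend to infinity. Take a solution with $|u|$ large. Then $W$ is the exterior of a knot $K$ in $S^3$, whose meridian is the slope $1$ on $C_0$.

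Apply the hyperbolic Dehn surgery theorem to the link exterior. Then apply it to the fillings along the finitely many slopes $r\notin\{\infty,0,1,2\}$ on $C_0$ which the first application leaves out. It follows that for large parameters $W$ is hyperbolic, and so is $W(r)$ for every $r\notin\{\infty,0,1,2\}$. The manifolds $W(0)$ and $W(2)$ are irreducible and toroidal, and $W(\infty)$ is Seifert fibered over the hyperbolic orbifold $S^2(m_1,|n_2|,2)$. So $K$ has no finite or reducing surgery.

Let $s$ be the slope of $K$ with $K(s)=W(\infty)$. Its dual knot is $C_0$. The exterior of the open chain $C_1\cup C_2\cup C_3$ is the product of a pair of pants and a circle, and the fiber is a meridian of $C_2$. Killing the fiber gives the group of the unlink $C_1\cup C_3$, which is free on meridians $x$ of $C_1$ and $y$ of $C_3$. A splitting sphere for this unlink meets each of $C_0$ and $C_2$ in two points, and each of the resulting arcs clasps $C_1$ or $C_3$ once. With suitable orientations, $C_2$ therefore represents $xy$, and $C_0$ represents a conjugate of $xy^{\pm1}$. Thus
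\[
Q_s=\langle x,y\mid x^{m_1}=y^2=(xy)^{n_2}=1\rangle .
\]
Since $y=y^{-1}$ in $Q_s$, the dual knot is conjugate to $xy$ there, and $d_s=|n_2|<\infty$. By Lemma~\ref{lem:base}, $s$ is a central surgery slope. By Proposition~\ref{prop:obstruction}, some set of two slopes is not realized.

Finally, these surgeries give infinitely many different Seifert fiber spaces, while a hyperbolic knot has only finitely many Seifert surgeries. So we obtain infinitely many knots.
\end{proof}

If $s$ is a cyclic surgery slope with $G_s=\Z_m$, then $N_\R\subset\ncl{s}$ if and only if $\ab(N_\R)\subset m\Z$. So any numerical form of Theorem~\ref{thm:main} for such slopes requires information on $\ab(N_\R)$.

\begin{question}\label{q}
For a finite set $\R$, how can one compute the subgroup $\ab(N_\R)$ of $\Z$? More generally, how can one compute $p_s(N_\R)$ for a finite surgery slope $s$?
\end{question}

\end{document}
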